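\documentclass[oneside,article]{memoir}
\usepackage{amsmath,amssymb,amsthm,thmtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize,nosort]{cleveref}
\usepackage{indentfirst}

\isopage[12]
\setlrmargins{*}{*}{1}
\checkandfixthelayout
\counterwithout{section}{chapter}

\declaretheorem[style=definition,within=section]{definition}
\declaretheorem[style=plain,numberlike=definition]{lemma}
\declaretheorem[style=plain,numberlike=definition]{proposition}
\declaretheorem[style=plain,numberlike=definition]{theorem}
\declaretheorem[style=plain,numberlike=definition]{corollary}
\declaretheorem[style=plain,numbered=no,name=Theorem]{theorem*}

\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\RTop}{\mathsf{RTop}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Sbar}{\overline{\mathcal{S}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
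\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\from}{\colon}
\newcommand{\bd}{\partial}

\title{Shape model structure on the category of locales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a model structure on the category of locales whose weak equivalences are the shape equivalences, and we prove that it presents the homotopy theory of all $\infty$-topoi up to shape.
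In particular, every $\infty$-topos has the shape of a paracompact regular locale.
\end{abstract}

\section*{Introduction}

Locales allow one to do topology without points, and the development of their homotopy theory is among the tasks proposed in Johnstone's survey \cite{Joh83}.
Ebel and Kapulkin \cite{EK25} equipped the category $\Loc$ of locales with a model structure that is Quillen equivalent to the usual one on topological spaces.
Their structure is transferred along the functor of points, so it records only the singular homotopy type of the space of points.
For instance, a locale without points is weakly equivalent to the empty locale, whatever its cohomology may be.

The homotopy type of a locale that makes no reference to points is its \emph{shape}, i.e., its non-abelian sheaf cohomology with coefficients in all homotopy types.
It is defined for every $\infty$-topos \cite{TV02}, \cite[\S7.1.6]{HTT}, and it generalizes both the strong shape of a compactum and the \'etale homotopy type of a scheme \cite{AM69,Hoy18}; see \cite{Leh26} for a recent account.
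The familiar model structures for shape theory live on categories of pro-objects \cite{EH76,Isa01}.
On the geometric side, Cathey \cite{Cat81} constructed fibrant replacements for compact metric spaces and obtained their strong shape category as a localization.
Joyal and Moerdijk \cite{JM90} proved that every Grothendieck $1$-topos is covered by a locale with the same cohomology and \'etale homotopy groups (see also \cite{BM99}).

Our aim is to show that locales themselves carry the homotopy theory defined by shape, and to identify that theory.
Write $\RTop$ for the $\infty$-category of $\infty$-topoi, and regard the $\infty$-category $\Spc$ of homotopy types as a full subcategory of it via $K \mapsto \Spc_{/K}$.

\begin{theorem*}[\cref{main,main-localization}] \leavevmode
\begin{enumerate}
\item[(1)] The category $\Loc$ has a left proper simplicial model structure whose weak equivalences are the shape equivalences. A locale is cofibrant exactly when it is homotopy equivalent to a paracompact regular locale.
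\item[(2)] The inclusion $\Loc \to \RTop$ becomes an equivalence of $\infty$-categories once the shape equivalences are inverted on both sides. Both localizations are equivalent to the closure of $\Spc$ under small limits in $\RTop$.
\end{enumerate}
\end{theorem*}

No separation, compactness, or local connectedness is assumed.
Part (2) extends the existence statement of Joyal and Moerdijk from $1$-topoi to $\infty$-topoi, from truncated invariants to the full shape, and from objects to all mapping spaces.
The homotopy theory of \cite{EK25} sits inside ours as a coreflective subcategory (\cref{comparison}).
One might expect ours to embed in turn in pro-homotopy types, but this is false (\cref{not-full}).
The same proof gives model structures for pro-truncated shape, for sheaf cohomology, and for profinite shape; the last of these presents the $\infty$-category of profinite spaces (\cref{coefficients}).

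The proof has three steps.
We first resolve every locale by a paracompact one, without changing its shape.
We then factor any map of $\infty$-topoi as a shape equivalence followed by a tower of \'etale maps.
Finally, we replace this tower, one stage at a time, by a tower of fibrations of locales.
The first two steps are dual small object arguments in the manner of Bousfield \cite{Bou77}.
The first relies on Madden's $\kappa$-frames \cite{Mad91}, and thus on the good behavior of covering properties under limits of locales, which goes back to Isbell \cite{Isb72}.
We also borrow the use of Moore paths from Barthel and Riehl \cite{BR13}, and the form of our cofibrations from Cole's mixed model structures \cite{Col06}.
Our descent arguments are point-free relatives of those of Segal \cite{Seg68}, tom Dieck \cite{tD71}, Lurie \cite[\S7.1]{HTT}, and Berwick-Evans, Boavida de Brito, and Pavlov \cite{BBP24}.

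The sections are arranged as follows.
\cref{sec:basic} treats homotopies and shape.
In \cref{sec:paracompact}, we construct paracompact resolutions, define the fibrations and cofibrations, and state \cref{main}.
After establishing descent in \cref{sec:descent}, we prove both parts of the theorem in \cref{sec:model}.
Comparisons and variants are given in \cref{sec:pro,sec:coefficients}.

\section{Basic notions in the category of locales}\label{sec:basic}

In this section, we set up homotopies of locales and record the properties of shape that will be needed.

We use the axiom of choice throughout, and refer to \cite{Joh82} for locales.
The elements of the frame $\Op(X)$ of a locale $X$ are identified with open sublocales, and a sober space is identified with its locale.
Let $I = [0,1]$.
For a map $\varphi \from X \to \mathbb{R}$, we write $[\varphi > 0]$, $[\varphi \geq 0]$, and so on for the evident open and closed sublocales.
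An open of the form $[\varphi>0]$ is called \emph{cozero}.
We use the following standard facts.
\begin{enumerate}
\item[(L1)] Compact Hausdorff spaces are exponentiable in $\Loc$, and their localic products are their topological products.
\item[(L2)] Maps of locales can be glued along open covers and along finite closed covers.
\item[(L3)] A countable intersection $X = \bigcap G_n$ of open sublocales of a compact Hausdorff space is spatial.
\end{enumerate}
Fact (L3) is the Baire argument: if an open $O_0$ meets $X \cap C$ with $C$ closed, choose opens $O_{n+1}$ meeting $X \cap C$ with $\overline{O_{n+1}} \subseteq O_n \cap G_n$, and take a point of $C \cap \bigcap \overline{O_n}$.
The locales in (L3) are called \emph{\v{C}ech-complete}.
They are closed under countable localic products and under passage to open and closed sublocales.
Hence a continuous operation on the points of countably many \v{C}ech-complete spaces can be applied to maps from any locale into these spaces, and identities between such operations can be checked on points.

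A \emph{tower} in a category or $\infty$-category is an inverse system $(X_\alpha)_{\alpha \leq \lambda}$, indexed by ordinals, such that $X_\mu = \lim_{\alpha<\mu} X_\alpha$ for each limit ordinal $\mu \leq \lambda$.
Its \emph{steps} are the maps $X_{\alpha+1} \to X_\alpha$, and its \emph{composite} is $X_\lambda \to X_0$.

\subsection*{Homotopies}

A \emph{homotopy} is a map $X \times I \to Y$.
Let $\Map(X,Y)$ be the simplicial set whose $n$-simplices are the maps $X \times \Delta^n \to Y$, where $\Delta^n$ is the topological simplex.
By (L1) and (L2), it is a Kan complex, and $\Loc$ is a tensored and cotensored simplicial category.
A map $f$ is a homotopy equivalence if and only if $\Map(X,f)$ is a weak equivalence for all $X$.
We write $\Cyl(A \leftarrow C \to B)$ for the double mapping cylinder of a span, and $\Cyl(f)$ for the mapping cylinder of a map.

\begin{definition}
A \emph{Hurewicz fibration} is a map with the right lifting property against $X \times \{0\} \to X \times I$ for all locales $X$.
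A \emph{Hurewicz cofibration} is a map with the left lifting property against those Hurewicz fibrations that are homotopy equivalences.
\end{definition}

A horn inclusion in $\Delta^n$ is homeomorphic to $\Delta^{n-1} \times \{0\} \to \Delta^{n-1} \times I$.
So $p$ is a Hurewicz fibration if and only if $\Map(X,p)$ is a Kan fibration for all $X$.

\begin{lemma}\label{moore}
Every map $f \from A \to B$ factors as $A \xrightarrow{i} Mf \xrightarrow{p} B$, where $p$ is a Hurewicz fibration and $i$ is a homotopy equivalence with the left lifting property against all Hurewicz fibrations.
\end{lemma}
\begin{proof}
Let $Mf \subseteq A \times B^{[0,\infty]} \times [0,\infty)$ be the sublocale of triples $x = (a,\gamma,\ell)$ with $\gamma(0)=f(a)$ and $\gamma(s) = \gamma(\min(s,\ell))$.
Let $i$ pick the constant path of length $0$, and let $p(x) = \gamma(\infty)$.
A homotopy $H$ starting at $p(x)$ lifts as follows.
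At time $\tau$, take the path of length $\ell+\tau$ equal to $\gamma(s)$ for $s \leq \ell$ and to $H(\min(s-\ell,\tau))$ for $s \geq \ell$.
This is a map of locales by (L2), so $p$ is a Hurewicz fibration.

For $s \in [0,\infty]$, put $x_s = (a, \gamma(\min(-,s)), \min(\ell,s))$.
This homotopy, from $x \mapsto i(a)$ to the identity, shows that $i$ is a homotopy equivalence.
Consider a square from $i$ to a Hurewicz fibration, with top map $u$ and bottom map $v$.
Lift the homotopy $v(x_s)$ to a homotopy $G$ with $G(x,0) = u(a)$.
Then $x \mapsto G(x,\ell)$ is a diagonal filler.
\end{proof}

This gives the analogue for locales of Str{\o}m's model structure \cite{Str72}.

\begin{proposition}\label{strom}
Hurewicz cofibrations, Hurewicz fibrations, and homotopy equivalences form a simplicial model structure on $\Loc$ in which all objects are fibrant and cofibrant.
\end{proposition}
\begin{proof}
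If $p$ is a Hurewicz fibration and a homotopy equivalence, then each $\Map(X,p)$ is a trivial Kan fibration.
Thus $\varnothing \to X$ and $X \times \bd I \to X \times I$ are Hurewicz cofibrations, and hence so is $A \to \Cyl(f)$ for any $f \from A \to B$.
\cref{moore} provides one factorization of $f$, and applying it to the homotopy equivalence $\Cyl(f) \to B$ provides the other.
A Hurewicz cofibration that is a homotopy equivalence is a retract of the map $i$ of \cref{moore}, so it lifts against Hurewicz fibrations.
The simplicial axiom, in its pullback power form, follows by applying the functors $\Map(X,-)$, which preserve cotensors and limits.
All objects are fibrant because all $\Map(X,Y)$ are Kan complexes.
\end{proof}

\begin{lemma}\label{binary}
Let $U$ and $V$ be opens of $X$, and suppose that $\varphi \from X \to I$ satisfies $[\varphi<1] \leq U$ and $[\varphi>0] \leq V$.
Then the projection $p \from \Cyl(U \leftarrow U \wedge V \to V) \to X$ is a homotopy equivalence.
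\end{lemma}
\begin{proof}
Let $\psi = \max(0,\min(1,3\varphi-1))$.
By (L2), we obtain a section $s$ of $p$ by using the inclusion into $U$ on $[\varphi \leq 1/3]$, the map $x \mapsto (x,\psi(x))$ on $[1/3 \leq \varphi \leq 2/3]$, and the inclusion into $V$ on $[\varphi \geq 2/3]$.
Since $-\times I$ preserves colimits, a homotopy from the identity to $sp$ can be defined piece by piece.
On $(U \wedge V) \times I$, it sends $(x,\sigma)$ to $(x,(1-\tau)\sigma+\tau\psi(x))$ at time $\tau$.
On $U$, it is constant over $[\varphi \leq 1/3]$ and is $x \mapsto (x,\tau\psi(x))$ over $[\varphi \geq 1/3]$.
On $V$, it is defined symmetrically.
\end{proof}

\subsection*{Shape}

Our reference for $\infty$-topoi is \cite{HTT}.
We write $\Hom$ for mapping spaces in $\infty$-categories, to distinguish them from $\Map$.
We use the following facts.
\begin{enumerate}
\item[(T1)] $\RTop$ has small limits. Cofiltered limits are computed on underlying $\infty$-categories, along the direct image functors \cite[6.3.4.7, 6.3.3.1]{HTT}.
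\item[(T2)] The functor $\Shv \from \Loc \to \RTop$ is fully faithful and preserves limits \cite[\S6.4.5]{HTT}.
\item[(T3)] For $F \in \X$, the base change of $\X_{/F} \to \X$ along $g \from \T \to \X$ is $\T_{/g^*F}$, and lifts of $g$ to $\X_{/F}$ are global sections of $g^*F$. The functor $F \mapsto \X_{/F}$ carries colimits in $\X$ to colimits in $\RTop$ \cite[\S6.3.5]{HTT}.
\end{enumerate}
We identify a locale $X$ with $\Shv(X)$, and a homotopy type $K$ with $\Spc_{/K}$.
By (T3), the space $\Gamma(\X,K) = \Hom(\X,K)$ is the space of global sections of the constant sheaf $K$ on $\X$.
Moreover, given maps $\X \to L$ and $K \to L$ with $K,L \in \Spc$, we have $\X \times_L K = \X_{/F}$, where $F$ is a locally constant sheaf whose values are fibers of $K \to L$.

\begin{definition}
The \emph{shape} of $\X$ is the functor $\Gamma(\X,-)$, regarded as an object of $\Pro(\Spc)$.
A map $\X \to \Y$ is a \emph{shape equivalence} if $\Gamma(\Y,K) \to \Gamma(\X,K)$ is an equivalence for all $K \in \Spc$.
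It is \emph{acyclic} if all of its base changes in $\RTop$ are shape equivalences.
\end{definition}

For every $\X$, the projection $\X \times I \to \X$ is a shape equivalence (see e.g.\ \cite{Leh26}).
Indeed, the constant sheaf functor $\Spc \to \Shv(I)$ is fully faithful and has a left adjoint \cite[\S\S A.1--A.2]{HA}.
Both properties persist after tensoring with $\X$, and $\X \otimes \Shv(I)$ is the product in $\RTop$ \cite[4.8.1.19]{HA}.
So homotopic maps induce homotopic maps on $\Gamma(-,K)$, and homotopy equivalences are shape equivalences.

The next lemma is the usual formula for inverse images in a limit of topoi.

\begin{lemma}\label{limit-formula}
Let $(\X_\alpha)_{\alpha \leq \lambda}$ be a tower in $\RTop$ with $\lambda$ a limit ordinal, and with transition maps $f_{\beta\alpha} \from \X_\beta \to \X_\alpha$.
Let $K \in \Spc$, let $K_\alpha \in \X_\alpha$ be the constant sheaf, and put $K'_\alpha = \colim_{\alpha \leq \beta<\lambda} (f_{\beta\alpha})_* K_\beta$.
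Suppose that $(f_{\beta\alpha})_*$ preserves the colimit defining $K'_\beta$ whenever $\alpha \leq \beta<\lambda$.
Then $\Gamma(\X_\lambda,K)$ is the space of global sections of $K'_0$.
\end{lemma}
\begin{proof}
Consider families $H = (H_\alpha \in \X_\alpha)_{\alpha<\lambda}$ equipped with coherent maps $H_\alpha \to (f_{\beta\alpha})_*H_\beta$.
By (T1), $\X_\lambda$ consists of the families for which these maps are invertible, and by hypothesis $K'$ is one of them.
Let $H \in \X_\lambda$.
For any $\beta$, the space of maps from a family to $H$ depends only on the components of index at least $\beta$.
Now $K'$ is the colimit over $\beta$ of the families obtained from $(K_\alpha)$ by replacing $K_\alpha$ with $(f_{\beta\alpha})_*K_\beta$ for $\alpha \leq \beta$.
Hence
\[ \Hom(K',H) \simeq \Hom((K_\alpha),H) \simeq \Hom(K_0,H_0). \]
So $K'$ is the inverse image of $K_0$, which is the constant sheaf on $\X_\lambda$, and its direct image in $\X_0$ is $K'_0$.
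\end{proof}

\begin{lemma}\label{acyclic} \leavevmode
\begin{enumerate}
\item[(1)] Let $f \from X \to Y$ be a map of locales with a section $s$ such that $sf$ is homotopic to the identity over $Y$. Then $f$ is acyclic.
\item[(2)] Acyclic maps are closed under base change, composition, and composites of towers.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the section and the homotopy survive any base change.
In (2), only towers need an argument.
By induction, we may assume that $\lambda$ is a limit ordinal and that $f_{\beta\alpha}$ is acyclic for $\alpha \leq \beta<\lambda$.
Since the hypotheses are stable under base change, it suffices to show that the composite is a shape equivalence.
The base changes of $f_{\beta\alpha}$ to the slices of $\X_\alpha$ are shape equivalences, which says that $K_\alpha \to (f_{\beta\alpha})_*K_\beta$ is invertible.
The diagrams in \cref{limit-formula} are therefore constant, and $\Gamma(\X_\lambda,K) \simeq \Gamma(\X_0,K)$.
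\end{proof}

\section{Paracompact locales: fibrations and cofibrations}\label{sec:paracompact}

In this section, we show that every locale has an acyclic resolution by a paracompact one (\cref{resolution}).
We then use paracompact locales to define the classes of maps in the model structure.

For a set $J$, let $\Delta(J)$ be the sublocale of $I^J$ defined by the conditions
\[ \sum_{j \in \sigma} t_j \leq 1 \ \text{ for all finite } \sigma \subseteq J, \qquad \bigvee_{\sigma \text{ finite}} \Big[\sum_{j \in \sigma} t_j > 1-\tfrac1n\Big] = 1 \ \text{ for all } n \geq 1. \]
It is \v{C}ech-complete, so it is the space of non-negative unit vectors of $\ell^1(J)$.
On this space the product topology agrees with the norm topology; in particular, $\Delta(J)$ is metrizable.

\begin{definition}
A \emph{partition of unity} subordinate to an open cover $(U_j)_{j \in J}$ of $X$ is a map $t \from X \to \Delta(J)$ with $[t_j>0] \leq U_j$ for all $j$.
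A locale is \emph{paracompact} if every open cover of it has a subordinate partition of unity.
\end{definition}

This definition includes no separation axiom; but see \cref{regular}.
Metrizable spaces are paracompact by Stone's theorem.
This has a consequence that we will use twice.
\begin{enumerate}
\item[($*$)] Let $g \from X \to M$ be a map to a metrizable space, and let $O_i$ be opens of $M$ whose preimages cover $X$ and refine a cover $\U$. Then $\U$ has a subordinate partition of unity.
\end{enumerate}
To see this, group the $O_i$ according to the members of $\U$ and pull back a partition of unity from $\bigcup O_i$.
Applying the same reasoning to $t \from X \to \Delta(J)$ shows that every open cover of a paracompact locale has a locally finite refinement.

\begin{lemma}\label{closure}
Let $P$ be paracompact.
\begin{enumerate}
\item[(1)] $P \times \Delta^n$ is paracompact.
\item[(2)] Every cozero open $U$ of $P$ is paracompact, and every open cover of $U$ is refined by a cover consisting of cozero opens of $P$.
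\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\U$ be an open cover of $P \times \Delta^n$.
Call an open $O$ of $P$ \emph{small over} a closed set $C \subseteq \Delta^n$ if $C$ is covered by finitely many opens $V_k$ such that each $O \times V_k$ lies in a member of $\U$.
Consider the pairs of opens $(O,V)$ such that, for every closed $C \subseteq V$, the open $O$ is covered by opens that are small over $C$.
This set of pairs is downward closed.
It is closed under joins in each variable separately, by compactness in the case of the second variable.
It also contains all rectangles lying in a member of $\U$.
By the construction of the localic product, it contains $(P,\Delta^n)$.
So $P$ has a cover $(O_j)_{j \in J}$ by opens that are small over $\Delta^n$.
Choose a subordinate partition of unity $t$, and apply ($*$) to $t \times \id \from P \times \Delta^n \to \Delta(J) \times \Delta^n$.

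For (2), let $U = [\varphi>0]$ be covered by $(U_j)_{j \in J}$.
For each $n \geq 1$, choose a partition of unity $t^n$ subordinate to the cover of $P$ formed by the $U_j$ and $[\varphi<1/n]$.
The opens $[t^n_j>0]$ with $j \in J$ cover $[\varphi>1/n]$.
As $n$ varies, they therefore form a cover of $U$ refining $(U_j)$.
Now apply ($*$) to the map $(t^n)_n \from U \to \prod_n \Delta(J \sqcup \{*\})$.
\end{proof}

\begin{lemma}\label{regular}
Every paracompact locale $P$ is homotopy equivalent to a completely regular paracompact locale.
\end{lemma}
\begin{proof}
The joins of cozero opens form a subframe $\Op(P') \subseteq \Op(P)$, and $P'$ is completely regular.
Let $r(U)$ be the largest element of this subframe below $U$.
Then $r$ preserves finite meets, and it preserves joins by \cref{closure}(2).
So $P'$ is a retract of $P$, and is therefore paracompact.
Since $r(U) \leq U$, the frame homomorphism $U \mapsto (r(U) \times I) \vee (U \times (0,1])$ is a homotopy from $P \to P' \to P$ to the identity.
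\end{proof}

\subsection*{Nerves}

A single construction will serve both to resolve open covers and to replace \'etale maps of $\infty$-topoi by maps of locales.

\begin{definition}
A \emph{system} $U$ on a locale $Z$ consists of a set $J$ and an open $U_\sigma$ of $Z$ for each non-empty finite $\sigma \subseteq J$, such that $U_\tau \leq U_\sigma$ whenever $\sigma \subseteq \tau$.
Its \emph{sheaf} is $F_U = \colim_\sigma U_\sigma \in \Shv(Z)$.
Its \emph{nerve} $N(U)$ is the sublocale of $Z \times \Delta(J)$ defined by the conditions $\bigwedge_{j \in \sigma}[t_j>0] \leq U_\sigma$.
\end{definition}

An open cover $\U = (U_j)$ gives the system $U_\sigma = \bigwedge_{j \in \sigma}U_j$, whose sheaf is terminal.
In this case, a lift of $g \from T \to Z$ to $N(\U)$ is a partition of unity subordinate to $g^{-1}\U$.

For any system, the opens $[t_j>0]$ cover $N(U)$.
Write $V_\sigma$ for their finite intersections, so that $\colim_\sigma V_\sigma$ is the terminal sheaf on $N(U)$.
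The projection sends $V_\sigma$ into $U_\sigma$, which gives a global section of the inverse image of $F_U$.
By (T3), this is a map $N(U) \to Z_{/F_U}$.

\begin{lemma}\label{nerve} \leavevmode
\begin{enumerate}
\item[(1)] Each map $V_\sigma \to U_\sigma$ is an acyclic homotopy equivalence.
\item[(2)] The map $N(U) \to Z_{/F_U}$ is acyclic.
\item[(3)] Every object of $\Shv(Z)$ is equivalent to $F_U$ for some system $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the barycenter $b$ of $\sigma$ gives a section.
On $V_\sigma$, the coordinates indexed by $\sigma$ are positive.
So the homotopy $t \mapsto (1-\tau)t+\tau b$ keeps these coordinates positive and makes no further coordinate positive.
It therefore stays in $V_\sigma$, and \cref{acyclic}(1) applies.

For (2), let $\T \to Z_{/F_U}$ be any map, and let $\T'$, $\T_\sigma$, and $\T'_\sigma$ be the base changes of $N(U)$, $U_\sigma$, and $V_\sigma$.
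By (T3), we have $\T = \colim \T_\sigma$ and $\T' = \colim \T'_\sigma$.
Each $\T'_\sigma \to \T_\sigma$ is a base change of $V_\sigma \to U_\sigma$, hence a shape equivalence.
Since $\Gamma(-,K)$ takes colimits to limits, $\T' \to \T$ is a shape equivalence.

For (3), every sheaf is a colimit of opens.
The colimit can be indexed by a poset $J$, since every small $\infty$-category receives a cofinal functor from a poset \cite[4.2.3.14--15]{HTT}.
Write it as $\colim_{j \in J} W_j$.
Put $U_\sigma = W_{\min\sigma}$ if $\sigma$ is a chain, and $U_\sigma = \varnothing$ otherwise.
This diagram is left Kan extended from the poset of non-empty finite chains, ordered by reverse inclusion.
The map $\sigma \mapsto \min\sigma$ from that poset to $J$ is cofinal, because the chains in $J_{\geq j}$ form a contractible poset.
Hence $F_U = \colim W_j$.
\end{proof}

\begin{definition}
A map of locales is \emph{soft} if it has the right lifting property against $P \times \bd\Delta^n \to P \times \Delta^n$ for all paracompact $P$ and all $n \geq 0$.
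\end{definition}

\begin{lemma}\label{soft}
For every open cover $\U = (U_j)_{j \in J}$ of $X$, the map $N(\U) \to X$ is soft.
\end{lemma}
\begin{proof}
After pulling back the cover, we may assume that $X = P \times \Delta^n$.
We are given a partition of unity $t$ on $C = P \times \bd\Delta^n$ subordinate to $\U$, and we must extend it to one on $X$.
By \cref{closure}(1), there is a partition of unity $s$ on $X$ subordinate to $\U$.
This settles the case $n=0$, so let $n \geq 1$.

Let $d \from X \to I$ be a function of the simplex coordinate that is $0$ exactly on the boundary and $1$ exactly at the barycenter.
Radial projection gives a retraction $r \from [d<1] \to C$.
Extending $\max(0,1-2d)\cdot tr$ by zero, we obtain a map $\tilde t$ from $X$ to the non-negative part of the unit ball of $\ell^1(J)$.
This space is $\Delta(J \sqcup \{*\})$, and $\tilde t = t$ on $C$.

For $j \in J$ and $m \geq 1$, the closed sublocale $C \cap [t_j \geq 2^{-m}]$ lies in $U_j$.
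Its complement and $U_j$ cover $X$, so there is a map $\varphi_{j,m} \from X \to I$ that equals $1$ on it and satisfies $[\varphi_{j,m}>0] \leq U_j$.
Put $g_j = \min(1,\sum_m 2^{1-m}\varphi_{j,m})$.
Then $[g_j>0] \leq U_j$, and $g_j \geq t_j$ on $C$.

The operation $(g,x) \mapsto (\min(g_j,x_j))_j$ is a continuous map $I^J \times \Delta(J \sqcup \{*\}) \to \ell^1(J)$.
Hence the formula
\[ v_j = \min(g_j,\tilde t_j) + d \cdot s_j \]
defines a map $v \from X \to \ell^1(J)$.
It satisfies $[v_j>0] \leq U_j$, and $v = t$ on $C$.
The open $[\|v\|>0]$ contains both $C$ and its complement $[d>0]$, so it is all of $X$.
Thus $v/\|v\|$ is the required extension.
\end{proof}

\subsection*{Paracompact resolutions}

Let $\kappa$ be an uncountable regular cardinal.
A \emph{$\kappa$-frame} is a poset with finite meets and with joins of fewer than $\kappa$ elements, over which the meets distribute.
These are the algebras for a theory with operations of arity less than $\kappa$.
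So they admit presentations, and their $\kappa$-filtered colimits are computed on underlying sets.
The forgetful functor from frames has a left adjoint $\Idl_\kappa$, which sends $D$ to the frame of down-sets closed under joins of fewer than $\kappa$ elements \cite{Mad91}.
The frame $\Idl_\kappa D$ is generated under joins by $D$, and every cover of an element of $D$ has a subcover of size less than $\kappa$.

\begin{theorem}\label{resolution}
For every locale $X$, there is a soft acyclic map $QX \to X$ with $QX$ paracompact.
\end{theorem}
\begin{proof}
Choose an uncountable regular $\kappa>|\Op(X)|$, so that $\Op(X) = \Idl_\kappa D_0$ with $D_0 = \Op(X)$.
We build a tower of locales $X_\alpha$ over $X$ with $\Op(X_\alpha) = \Idl_\kappa D_\alpha$.

Suppose that $\U = (U_j)_{j \in J}$ is a family in $D_\alpha$ with $|J|<\kappa$ and with join $1$.
The frame of $N(\U)$ is generated over $\Op(X_\alpha)$ by the opens $[t_j>q]$ and $[t_j<q]$ with $q$ rational.
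The relations are those presenting $I$, those defining $\Delta(J)$, and $[t_j>0] \leq U_j$.
They involve only elements of $D_\alpha$ and joins of fewer than $\kappa$ terms.
So the same presentation defines a $\kappa$-frame $D_{\alpha+1}$ under $D_\alpha$, and $\Idl_\kappa D_{\alpha+1} = \Op(N(\U))$ because $\Idl_\kappa$ is a left adjoint.
For the same reason, limit stages of the tower correspond to colimits of $\kappa$-frames.

We proceed in $\kappa$ rounds.
At the start of a round, we well-order all subsets of the current $\kappa$-frame that have size less than $\kappa$ and join $1$.
We then form the nerves of their pullbacks, one after another.
Let $QX$ be the final limit and $D$ its $\kappa$-frame.
The map $QX \to X$ is soft by \cref{soft}, and it is acyclic by \cref{nerve}(2) and \cref{acyclic}(2).

Any open cover of $QX$ is refined by fewer than $\kappa$ elements of $D$ with join $1$.
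Since $D$ is a $\kappa$-filtered colimit, these elements and this equation come from the start of some round.
The refinement acquires a subordinate partition of unity during that round.
By ($*$), the original cover has one too.
\end{proof}

\begin{definition}
A map $f$ of locales is a \emph{p-equivalence} if $\Map(P,f)$ is a weak equivalence for every paracompact $P$.
\end{definition}

\begin{lemma}\label{p-equiv}
Soft maps and homotopy equivalences are p-equivalences.
A functor from $\Loc$ to an $\infty$-category that inverts soft maps inverts all p-equivalences.
Every p-equivalence is a shape equivalence.
\end{lemma}
\begin{proof}
If $f$ is soft, then $\Map(P,f)$ is a trivial Kan fibration, and the case of homotopy equivalences is clear.
A p-equivalence $X \to Y$ lifts to a p-equivalence $QX \to QY$, which is a homotopy equivalence by the Yoneda lemma.
So a functor inverts all p-equivalences once it inverts homotopy equivalences and the maps $QX \to X$.
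This applies to $\Gamma(-,K)$.
It also applies to a functor inverting soft maps, because the projections $X \times I \to X$ are soft.
\end{proof}

We are now in a position to define the classes of maps and to state the first main result.

\begin{definition}\label{classes}
Call a map $E \to B$ of locales \emph{local} if the square
\[\begin{tikzcd}
\Map(P',E) \ar[r] \ar[d] & \Map(P,E) \ar[d] \\
\Map(P',B) \ar[r] & \Map(P,B)
\end{tikzcd}\]
is homotopy cartesian for every shape equivalence $P \to P'$ between paracompact locales.
\begin{enumerate}
\item[(1)] A \emph{fibration} is a local Hurewicz fibration.
\item[(2)] A \emph{trivial fibration} is a Hurewicz fibration that is a p-equivalence.
\item[(3)] A \emph{cofibration} is a map with the left lifting property against trivial fibrations.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
The cofibrations and fibrations of \cref{classes}, together with the shape equivalences, form a left proper simplicial model structure on $\Loc$.
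A locale is cofibrant if and only if it is homotopy equivalent to a completely regular paracompact locale.
\end{theorem}

The proof is given in \cref{sec:model}.
Our factorizations depend on choices of cardinals, and we do not claim that they are functorial.

\section{Descent}\label{sec:descent}

In this section, we show that inverting the p-equivalences turns open covers into colimits.
We deduce that \'etale maps coming from $\Spc$ can be modeled by Hurewicz fibrations (\cref{step}).

Let $\C$ be the $\infty$-categorical localization of $\Loc$ at the p-equivalences.
For a locale $Z$, put $y_Z(X) = \Hom_\C(X,Z)$.
By \cref{strom}, the localization of $\Loc$ at the homotopy equivalences is the $\infty$-category with mapping spaces $\Map(X,Y)$; see \cite{DK80} or \cite[1.3.4.20]{HA}.
By \cref{resolution}, the paracompact locales span a coreflective subcategory of it, and the coreflector inverts exactly the p-equivalences.
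So $\C$ is equivalent to this subcategory.
In particular, the natural map $\Map(P,Z) \to y_Z(P)$ is an equivalence when $P$ is paracompact.

\begin{proposition}\label{descent}
For every locale $Z$, the presheaf $y_Z$ on $\Loc$ is a sheaf for open covers.
\end{proposition}
\begin{proof}
We first show that, for a map $g \from X \to M$ to a metrizable space, $G(O) = y_Z(g^{-1}O)$ is a sheaf on $M$.
Soft maps are stable under base change, so replacing $X$ by $QX$ does not change $G$.
After this replacement, each $g^{-1}O$ is a cozero open of a paracompact locale, and thus $G(O) \simeq \Map(g^{-1}O,Z)$ by \cref{closure}(2).
It follows that $G$ takes disjoint unions to products.
By \cref{binary} and Urysohn's lemma, it also takes binary unions to pullbacks.

The sieves all of whose restrictions satisfy descent for $G$ form a Grothendieck topology on $\Op(M)$.
We have seen that it contains the disjoint covers and the binary covers, hence also the finite covers.
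Let $(W_n)_{n \geq 0}$ be a countable cover of an open $O$.
Choose a subordinate locally finite partition of unity $(s_n)$ and put $u = \sum n s_n$.
Then $[u<k] \subseteq W_0 \cup \dots \cup W_{k-1}$.
Now $O$ is the union of $u^{-1}(\mathbb{R} \setminus 2\mathbb{Z})$ and $u^{-1}(\mathbb{R} \setminus (2\mathbb{Z}+1))$, and each of these is a disjoint union of opens on which $u$ is bounded.
So the topology contains all countable covers.
By Stone's theorem, every open cover of $O$ has an open refinement that is a countable union of disjoint families.
So the topology contains all open covers, and $G$ is a sheaf.

Now let $\U$ be an open cover of an arbitrary locale $X$.
The cover of $N(\U)$ by the opens $[t_j>0]$ is pulled back from $\Delta(J)$.
Using \cref{soft}, the case just proved, and \cref{nerve}(1) in turn, we get
\[ y_Z(X) \simeq y_Z(N(\U)) \simeq \lim_\sigma y_Z(V_\sigma) \simeq \lim_\sigma y_Z(U_\sigma). \qedhere \]
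\end{proof}

We consider sheaves on $\Loc$ with values in the homotopy types of a larger universe.
Every $\infty$-topos $\Y$ gives such a sheaf $h_\Y = \Hom(-,\Y)$.

\begin{definition}
A sheaf on $\Loc$ is \emph{invariant} if it inverts p-equivalences.
A map of sheaves $A \to A'$ is an \emph{invariant equivalence} if $\Hom(A',G) \to \Hom(A,G)$ is an equivalence for every invariant sheaf $G$.
\end{definition}

The sheaves $y_Z$ are invariant by \cref{descent}, and the sheaves $h_K = \Gamma(-,K)$ with $K \in \Spc$ are invariant by \cref{p-equiv}.
Invariant sheaves are closed under limits, and an invariant equivalence between invariant sheaves is an equivalence.

\begin{lemma}\label{gluing}
Invariant sheaves take double mapping cylinders to pullbacks.
In particular, if $C \to A$ is a p-equivalence, then so is $B \to \Cyl(A \leftarrow C \to B)$.
\end{lemma}
\begin{proof}
Let $s$ be the cylinder coordinate.
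The cylinder is covered by $[s<1]$ and $[s>0]$.
Colimits of locales are limits of frames, so they commute with restriction to an open.
Hence these two opens deformation retract onto $A$ and $B$, and their intersection is $C \times (0,1)$.
This proves the first claim.
The second follows by applying the first to all $y_Z$ and using the Yoneda lemma in $\C$.
\end{proof}

\begin{lemma}\label{invariant}
Let $Z$ be a locale and $K \to L$ a map in $\Spc$.
\begin{enumerate}
\item[(1)] The map $h_Z \to y_Z$ is an invariant equivalence.
\item[(2)] The functor $F \mapsto h_{Z_{/F}}$, from $\Shv(Z)$ to sheaves on $\Loc$, preserves small colimits.
\item[(3)] If $A \to A'$ is an invariant equivalence over $h_L$, then $A \times_{h_L} h_K \to A' \times_{h_L} h_K$ is an invariant equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Restriction from presheaves on $\C$ to presheaves on $\Loc$ is fully faithful, and its image consists of the presheaves inverting p-equivalences.
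So $\Hom(y_Z,G) \simeq G(Z)$ for invariant $G$, which is (1).

For (2), a map of locales $g \from T \to Z$ gives a restriction functor from sheaves over $h_Z$ to sheaves on $T$.
These functors are jointly conservative.
They commute with sheafification, hence with colimits.
By (T3), they send $h_{Z_{/F}}$ to $g^*F$, and $g^*$ preserves colimits.

For (3), let $G$ be invariant.
Let $G' \to h_L$ be the dependent product of $G \times h_K \to h_K$ along $h_K \to h_L$, so that
\[ \Hom(A \times_{h_L} h_K, G) \simeq \Hom_{/h_L}(A,G'). \]
The right-hand side is a fiber of $\Hom(A,G') \to \Hom(A,h_L)$, so it suffices to show that $G'$ is invariant.
By \cref{p-equiv}, we need only check that $G'$ inverts a soft map $X' \to X$.
Since $h_L$ inverts it, this can be checked on the fibers over each map $X \to L$.
Write $X \times_L K = X_{/F}$, and write $F$ as a colimit of opens $W_i$, with preimages $W_i'$ in $X'$.
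By (2), the map on fibers is $\lim G(W_i) \to \lim G(W'_i)$.
It is an equivalence because each $W_i' \to W_i$ is soft.
\end{proof}

By (1), a map $h_Z \to G$ to an invariant sheaf extends uniquely to $y_Z$.
This defines the comparison maps below.

\begin{proposition}\label{step}
Let $K \to L$ be a map in $\Spc$, and let $\ell \from Z \to L$ be a map from a locale.
There are a locale $Z'$ and an acyclic map $Z' \to Z \times_L K$ such that:
\begin{enumerate}
\item[(1)] the composite $Z' \to Z$ is a Hurewicz fibration;
\item[(2)] the map $y_{Z'} \to y_Z \times_{h_L} h_K$ is an equivalence;
\item[(3)] every map from a paracompact locale to $Z \times_L K$ lifts to $Z'$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \cref{nerve}, we can write $Z \times_L K = Z_{/F_U}$ for a system $U$, and then $N = N(U) \to Z \times_L K$ is acyclic.
Consider the square
\[\begin{tikzcd}
h_N \ar[r] \ar[d] & h_Z \times_{h_L} h_K \ar[d] \\
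y_N \ar[r] & y_Z \times_{h_L} h_K.
\end{tikzcd}\]
Its vertical maps are invariant equivalences by \cref{invariant}(1) and (3).
By \cref{invariant}(2), its top map is the colimit of the maps $h_{V_\sigma} \to h_{U_\sigma}$, so it is an invariant equivalence by \cref{nerve}(1).
Thus the bottom map is an invariant equivalence between invariant sheaves, hence an equivalence.

Let $Z' = N \times_Z Z^I$, where the pullback is taken along $\ev_0$.
By \cref{strom}, the map $Z' \to Z$ given by $\ev_1$ is a Hurewicz fibration, and the inclusion $N \to Z'$ of constant paths is a homotopy equivalence.
The inclusion $Z \to Z^I$ is a shape equivalence.
So there is an equivalence $\ell \ev_0 \simeq \ell \ev_1$ of maps $Z^I \to L$ that restricts to the identity on $Z$.
We use it to form the composite
\[ Z' \longrightarrow Z^I \times_{\ell \ev_0, L} K \simeq Z^I \times_{\ell \ev_1, L} K \longrightarrow Z \times_L K. \]
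The first map is a base change of $N \to Z \times_L K$.
The last is a base change of $\ev_1$, which is acyclic by \cref{acyclic}(1).
So the composite is acyclic.
It restricts to the original map on $N$, which gives (2).

For (3), let $P$ be paracompact.
A map $P \to Z \times_L K$ consists of a map $g \from P \to Z$ and a point of the fiber of $\Gamma(P,K) \to \Gamma(P,L)$ over $\ell g$.
By (1) and (2), this fiber is equivalent to the strict fiber of the Kan fibration $\Map(P,Z') \to \Map(P,Z)$ over $g$.
Any vertex in the corresponding component is a lift.
\end{proof}

\section{Shape model structure}\label{sec:model}

In this section, we construct the two factorizations and prove \cref{main}.
We then identify the underlying $\infty$-category (\cref{main-localization}).

\begin{definition}
A tower in $\RTop$ is \emph{elementary} if each of its steps is a base change of a diagonal map $K \to K^{S^{n-1}}$ with $K \in \Spc$ and $n \geq 0$.
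Here $S^{-1} = \varnothing$.
\end{definition}

\begin{proposition}\label{topos-tower}
Every map $\X \to \B$ in $\RTop$ factors as a shape equivalence $\X \to \Y$ followed by the composite $\Y \to \B$ of an elementary tower.
\end{proposition}
\begin{proof}
Choose an uncountable regular cardinal $\kappa$ such that $\B$ is $\kappa$-compactly generated and the terminal objects of $\X$ and $\B$ are $\kappa$-compact.
Call an $\infty$-topos \emph{$\kappa$-exact} if $\kappa$-filtered colimits commute with $\kappa$-small limits in it.
Call a map \emph{$\kappa$-continuous} if its direct image preserves $\kappa$-filtered colimits.
Then $\B$ is $\kappa$-exact, and $\X \to *$ and $\B \to *$ are $\kappa$-continuous.

Consider an elementary tower $(\Y_\alpha)$ over $\B$ in which every $K$ is $\kappa$-small.
We claim that all its stages are $\kappa$-exact and all its transition maps are $\kappa$-continuous.
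At a successor stage, $\Y_{\alpha+1} = (\Y_\alpha)_{/F}$, where $F$ is locally constant with $\kappa$-small values.
A slice of a $\kappa$-exact $\infty$-topos is $\kappa$-exact.
Direct images along \'etale maps commute with \'etale base change, so $\kappa$-continuity can be checked locally on $\Y_\alpha$.
We may therefore assume that $F$ is constant, with a $\kappa$-small value $K_0$.
The direct image is then the functor $\lim \from \operatorname{Fun}(K_0,\Y_\alpha) \to \Y_\alpha$, which preserves $\kappa$-filtered colimits by $\kappa$-exactness.
At a limit stage, (T1) and the inductive hypothesis show that limits and $\kappa$-filtered colimits are computed componentwise.
This proves the claim.

We now build such a tower under $\X$ in $\kappa$ rounds.
At the start $\alpha$ of a round, we well-order a set of representatives of all commutative squares
\[\begin{tikzcd}
\X \ar[r] \ar[d] & K \ar[d] \\
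\Y_\alpha \ar[r] & K^{S^{n-1}}
\end{tikzcd}\]
with $K$ being $\kappa$-small and $n \geq 0$.
For each square in turn, we pull back its right-hand map to the current stage, and use its top map to lift the map from $\X$.
Let $\Y = \Y_\lambda$ be the final limit.
The ordinal $\lambda$ has cofinality $\kappa$, so the claim allows us to apply \cref{limit-formula}.
It gives $\Gamma(\Y,L) \simeq \colim_{\alpha<\lambda}\Gamma(\Y_\alpha,L)$ for all $L \in \Spc$.

Consequently, any square as above with $\Y$ in place of $\Y_\alpha$ comes from the start of some round, and so it has a diagonal filler.
This says that, for $\kappa$-small $K$, the map $\Gamma(\Y,K) \to \Gamma(\X,K)$ has the right lifting property in $\Spc$ against every $S^{n-1} \to *$.
It is therefore an equivalence.
Finally, both $\Gamma(\Y,-)$ and $\Gamma(\X,-)$ preserve $\kappa$-filtered colimits, and every homotopy type is a $\kappa$-filtered colimit of $\kappa$-small ones.
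\end{proof}

\begin{proposition}\label{locale-tower}
Let $B$ be a locale, and let $\Y \to B$ be the composite of an elementary tower.
There are a locale $Z$ and an acyclic map $Z \to \Y$ such that:
\begin{enumerate}
\item[(1)] the composite $Z \to B$ is a fibration;
\item[(2)] every map from a paracompact locale to $\Y$ lifts to $Z$;
\item[(3)] if $B = *$, then $h_\Y$ is invariant and $y_Z \to h_\Y$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(\Y_\alpha)_{\alpha \leq \lambda}$ be the tower.
We construct a tower of locales $(Z_\alpha)$ with compatible maps $Z_\alpha \to \Y_\alpha$, starting from $Z_0 = B$.
If $\Y_{\alpha+1} = \Y_\alpha \times_L K$, we apply \cref{step} to $Z_\alpha \to \Y_\alpha \to L$ and obtain
\[ Z_{\alpha+1} \longrightarrow Z_\alpha \times_L K = Z_\alpha \times_{\Y_\alpha} \Y_{\alpha+1}. \]
At limit ordinals we take limits, which are locales by (T2).
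Put $Z = Z_\lambda$.

The map $Z \to \Y$ is the composite of the tower $(Z_\alpha \times_{\Y_\alpha} \Y)_{\alpha \leq \lambda}$, whose steps are base changes of the displayed maps.
So it is acyclic by \cref{acyclic}(2), and (2) follows from \cref{step}(3) by transfinite induction.

For paracompact $P$, the map $\Map(P,Z_{\alpha+1}) \to \Map(P,Z_\alpha)$ is a Kan fibration.
By \cref{step}(2), it is a homotopy base change of $\Gamma(P,K) \to \Gamma(P,L)$, naturally in $P$.
Since $\Gamma(-,K)$ and $\Gamma(-,L)$ invert shape equivalences, $Z_{\alpha+1} \to Z_\alpha$ is local.
The limit of a tower of Kan fibrations is its homotopy limit, so $Z \to B$ is local too.
It is also a Hurewicz fibration, being the composite of a tower of such.
This proves (1).

If $B = *$, then each $h_{\Y_\alpha}$ is built from the sheaves $h_K$ by limits, so it is invariant.
We show by induction that $y_{Z_\alpha} \to h_{\Y_\alpha}$ is an equivalence.
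At successor stages this is \cref{step}(2).
At limit stages it suffices to evaluate on paracompact locales, where we again have a tower of Kan fibrations.
\end{proof}

\begin{lemma}\label{cylinder}
Let $f \from A \to B$ be a map, and suppose that the composite $QA \to A \to B$ factors as $QA \to P \to B$ with $P$ paracompact.
Put $D = \Cyl(A \leftarrow QA \to P)$, and let $D \to E \to B$ be the factorization of the induced map $D \to B$ given by \cref{moore}.
Then $A \to E$ is a cofibration, $E \to B$ is a Hurewicz fibration, and $P \to E$ is a p-equivalence over $B$.
\end{lemma}
\begin{proof}
The map $A \to D$ is a composite of pushouts of $\varnothing \to P$ and $QA \times \bd I \to QA \times I$.
These are cofibrations because $P$ and $QA$ are paracompact.
The map $D \to E$ lifts against all Hurewicz fibrations, so it is a cofibration as well.
Finally, $P \to D$ is a p-equivalence by \cref{gluing}, and $D \to E$ is a homotopy equivalence.
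\end{proof}

\begin{proposition}\label{factorizations}
Every map $f \from A \to B$ of locales can be factored as:
\begin{enumerate}
\item[(1)] a cofibration followed by a trivial fibration;
\item[(2)] a cofibration that is a shape equivalence, followed by a fibration.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), lift $QA \to B$ through the soft map $QB \to B$, and apply \cref{cylinder} with $P = QB$.
Then $E \to B$ is a p-equivalence by 2-out-of-3.

For (2), factor $QA \to B$ as $QA \to \Y \to B$ using \cref{topos-tower}, and let $Z \to \Y$ be as in \cref{locale-tower}.
The shape equivalence $QA \to \Y$ lifts to $Z$, and then to $QZ$.
The resulting map $QA \to QZ$ is a shape equivalence over $B$.
Apply \cref{cylinder} with $P = QZ$.
The maps $Z \leftarrow QZ \to E$ are p-equivalences over $B$, and $Z \to B$ is local, so $E \to B$ is a fibration.
The composites $QA \to A \to E$ and $QA \to QZ \to E$ are homotopic, so $A \to E$ is a shape equivalence.
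\end{proof}

\begin{proposition}\label{lifting}
A cofibration $i \from A \to X$ that is a shape equivalence has the left lifting property against every fibration $p \from E' \to B'$.
\end{proposition}
\begin{proof}
Factor $i$ as $A \to D \to E \to X$, as in the proof of \cref{factorizations}(1).
Thus $D = \Cyl(A \leftarrow QA \to QX)$, and $E \to X$ is a trivial fibration.
Since $i$ is a cofibration, it is a retract of $A \to E$.
The map $D \to E$ lifts against $p$.
The map $A \to D$ is a pushout of the Hurewicz cofibration $j \from QA \to C$, where $C = \Cyl(QA \to QX)$.
So it suffices to lift $j$ against $p$.
By \cref{strom}, the map
\[ \Map(C,E') \longrightarrow \Map(QA,E') \times_{\Map(QA,B')} \Map(C,B') \]
is a Kan fibration.
It is a weak equivalence because $p$ is local, $C \to QX$ is a homotopy equivalence, and $QA \to QX$ is a shape equivalence between paracompact locales.
Hence it is surjective on vertices.
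\end{proof}

\begin{corollary}\label{trivial}
A map is a trivial fibration if and only if it is both a fibration and a shape equivalence.
\end{corollary}
\begin{proof}
A p-equivalence is local by definition, and it is a shape equivalence by \cref{p-equiv}.
Conversely, let $p$ be a fibration and a shape equivalence, and write $p = qi$ as in \cref{factorizations}(1).
Then $i$ is a shape equivalence, so $p$ is a retract of $q$ by \cref{lifting}.
\end{proof}

\begin{proof}[Proof of \cref{main}]
The category $\Loc$ is bicomplete, the three classes are closed under retracts, and shape equivalences satisfy 2-out-of-3.
The factorization and lifting axioms are \cref{factorizations}, \cref{lifting}, and \cref{trivial}.

Let $p$ be a fibration and $j$ an inclusion of finite simplicial sets.
The pullback power $p \triangleright j$ is a Hurewicz fibration by \cref{strom}, and $\Map(P,p \triangleright j) = \Map(P,p) \triangleright j$.
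It follows that $p \triangleright j$ is local, and that it is a p-equivalence if $p$ is one or if $j$ is a horn inclusion.
So the model structure is simplicial.

Every cofibration is a Hurewicz cofibration.
Since all objects are cofibrant in \cref{strom}, a pushout along a cofibration is homotopy equivalent to the corresponding double mapping cylinder.
By \cref{gluing}, each $\Gamma(-,K)$ takes it to a pullback.
This gives left properness.

If $X$ is homotopy equivalent to a paracompact locale, then $\Map(X,p)$ is a trivial Kan fibration for every trivial fibration $p$, so $X$ is cofibrant.
Conversely, let $X$ be cofibrant.
Applying \cref{moore} to $QX \to X$ gives a trivial fibration $p \from E \to X$ with $E$ homotopy equivalent to $QX$.
It has a section $s$.
Since $\Map(E,p)$ is a weak equivalence and $psp = p$, the map $sp$ is homotopic to the identity.
So $X$ is homotopy equivalent to $QX$, and we conclude by \cref{regular}.
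\end{proof}

\subsection*{The homotopy theory of $\infty$-topoi}

Let $\Sbar$ be the smallest full subcategory of $\RTop$ that contains $\Spc$ and is closed under small limits.

\begin{theorem}\label{main-localization}
The inclusion $\Sbar \to \RTop$ has a left adjoint $\Pi$.
Both $\Pi \from \RTop \to \Sbar$ and its restriction $\Loc \to \Sbar$ are $\infty$-categorical localizations at the shape equivalences.
\end{theorem}
\begin{proof}
The objects $\Y$ for which $\Hom(-,\Y)$ inverts shape equivalences include $\Spc$ and are closed under limits, so they include $\Sbar$.
\cref{topos-tower}, applied to $\X \to *$, gives a shape equivalence $\X \to \Pi\X$ with $\Pi\X \in \Sbar$.
This map is therefore a reflection into $\Sbar$, and $\Pi$ inverts exactly the shape equivalences.
A reflector is the localization at the maps it inverts \cite[5.2.7.12]{HTT}, which proves the statement for $\RTop$.

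By \cref{p-equiv}, the restriction of $\Pi$ to $\Loc$ factors through a functor $\Pi \from \C \to \Sbar$.
Let $\Y \in \Sbar$.
Since $\Y \simeq \Pi\Y$, it is the limit of an elementary tower over $*$.
Let $Z \to \Y$ be as in \cref{locale-tower}.
This is a shape equivalence, so $\Pi Z \simeq \Y$.
The composite
\[ \Hom_\C(X,Z) \longrightarrow \Hom(\Pi X,\Pi Z) \simeq \Hom(X,\Y) \]
is natural in $X$ and extends $h_Z \to h_\Y$.
It is thus the equivalence of \cref{locale-tower}(3).
Hence $\Pi \from \C \to \Sbar$ has a right adjoint with invertible counit, and so it too is the localization at the maps it inverts.
Every morphism of $\C$ is isomorphic to the image of a map of locales, and the result follows.
\end{proof}

\begin{corollary}
For every $\infty$-topos $\X$, there are shape equivalences $\X \to \Pi\X \leftarrow P$ with $P$ a completely regular paracompact locale.
In particular, the shape of the \'etale $\infty$-topos of any scheme is the shape of such a locale.
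\end{corollary}
\begin{proof}
Apply \cref{locale-tower} to $\Pi\X$, followed by \cref{resolution} and \cref{regular}.
\end{proof}

\section{Example: homotopy types and pro-homotopy types}\label{sec:pro}

We now compare the homotopy theory of \cref{main} with $\Spc$ and with $\Pro(\Spc)$.
The model structure of \cite{EK25} on $\Loc$ has generating cofibrations $\bd I^n \to I^n$ and generating trivial cofibrations $I^n \times \{0\} \to I^n \times I$, and it presents $\Spc$.

\begin{proposition}\label{comparison}
The identity of $\Loc$ is a left Quillen functor from the model structure of \cite{EK25} to that of \cref{main}.
Its derived functor is the fully faithful inclusion $\Spc \to \Sbar$.
\end{proposition}
\begin{proof}
The maps $\bd I^n \to I^n$ are cofibrations because the point is paracompact, and the maps $I^n \times \{0\} \to I^n \times I$ lift against all Hurewicz fibrations.
The derived functor $\Spc \to \Sbar$ preserves colimits and the point.
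By (T3), so does the inclusion, and hence the two agree.
\end{proof}

This is not a Quillen equivalence.
A non-empty locale $X$ without points is not shape equivalent to $\varnothing$, since $\Gamma(X,\varnothing)$ is empty.

In the other direction, shape defines a functor $\Sbar \to \Pro(\Spc)$, which is conservative by \cref{main-localization}.
The following example is in the spirit of the failure of products in the shape category \cite{DM05}.
It explains why \cref{main-localization} is stated in terms of limits of $\infty$-topoi.

\begin{proposition}\label{not-full}
The shape functor $\Sbar \to \Pro(\Spc)$ is not full.
More precisely, there are a metrizable space $Y$ and a map from the point to the shape of $Y$ that is not represented by any zigzag of maps of locales, or of $\infty$-topoi, whose backward maps are shape equivalences.
\end{proposition}
\begin{proof}
Let $S = \{0\} \cup \{1/j \mid j \geq 1\}$.
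Let $G$ be the graph formed by the boundaries $C_1,C_2,\dots$ of countably many triangles with a common vertex $v$.
We give $G$ the metric topology inherited from $\Delta(J)$, where $J$ is its set of vertices.
Then $G$ is the nerve of a system on the point, so \cref{nerve}(2) gives an acyclic map $G \to K$ to a connected homotopy type.
Put $Y = S \times G$.
Since $S$ is a limit of finite sets, $S \times K$ lies in $\Sbar$, and thus $\Pi Y = S \times K$.
So every map $* \to \Pi Y$ is equivalent to one given by a point $(s,v)$ of $Y$.

The space $Y$ is closed in the metrizable space $I \times G$.
Sections of a sheaf over a closed subset of a paracompact space are the colimit of its sections over open neighborhoods \cite[7.1.5.6]{HTT}.
The open neighborhoods $O$ of $Y$ are absolute neighborhood retracts, so their shapes are their singular complexes \cite[7.1.0.1]{HTT}.
Hence the shape of $Y$ is the pro-object $(\Sing O)_O$.

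Let $\rho_j$ be the loop at $(0,v)$ that runs along $I \times \{v\}$ to $(1/j,v)$, goes once around $\{1/j\} \times C_j$, and returns along $I \times \{v\}$.
Let $\rho \from [1,\infty) \to I \times G$ traverse $\rho_j$ on $[j,j+1]$.
Each $O$ contains $\rho[n,\infty)$ for large $n$.
Since these rays have contractible domains, $\rho$ defines a map $\xi$ from the point to the shape of $Y$.

Choose $c_j \in (1/(j+1),1/j)$, and let $m_j$ be the midpoint of the edge of $C_j$ opposite to $v$.
Define neighborhoods of $Y$ by
\[ O_0 = (I \times G) \setminus \{(c_j,m_j) \mid j \geq 1\}, \qquad O_j = O_0 \setminus (\{c_j\} \times G). \]
Then $O_0$ contains all of $\rho$, and $O_j$ contains $\rho[j+1,\infty)$.
Let $w_j \from \pi_1(O_0,(0,v)) \to \mathbb{Z}$ be the intersection number with $(c_j,1] \times \{m_j\}$, oriented so that $w_j(\rho_i) = \delta_{ij}$.
It vanishes on loops in $O_j$, since these stay in $[0,c_j) \times G$.
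By compactness, any loop has $w_j = 0$ for all but finitely many $j$.

Suppose that $\xi$ is equivalent to the map given by $(s,v)$.
Since $O_j$ separates $(1/j,v)$ from the tail of $\rho$, we must have $s=0$.
An equivalence then provides classes $\gamma_{O,n} \in \pi_1(O,(0,v))$ for all integers $n$ with $\rho[n,\infty) \subseteq O$.
They are compatible with inclusions of neighborhoods, and they satisfy $\gamma_{O,n+1} = \gamma_{O,n} \cdot \rho_n$.
The class $\gamma_{O_0,j+1}$ comes from $O_j$, so
\[ 0 = w_j(\gamma_{O_0,j+1}) = w_j(\gamma_{O_0,1}) + 1 \]
for every $j$.
This contradicts the finiteness property above.
\end{proof}

\section{Example: other coefficients}\label{sec:coefficients}

One can also test maps against only some homotopy types.
For a class $\K \subseteq \Spc$, call a map of $\infty$-topoi a \emph{$\K$-equivalence} if it is inverted by $\Gamma(-,K)$ for all $K \in \K$.

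\begin{theorem}\label{coefficients}
Suppose that, for arbitrarily large regular cardinals $\kappa$, every member of $\K$ is a $\kappa$-filtered colimit of $\kappa$-small members of $\K$.
Then $\Loc$ has a left proper simplicial model structure with the cofibrations of \cref{classes} and with the $\K$-equivalences as weak equivalences.
It presents the closure of $\K$ under small limits in $\RTop$, which is also the localization of $\RTop$ at the $\K$-equivalences.
\end{theorem}
\begin{proof}
We may assume that $* \in \K$.
Define local maps using $\K$-equivalences in place of shape equivalences, and allow only $K \in \K$ in elementary towers.
Choose $\kappa$ in the proof of \cref{topos-tower} so that the hypothesis holds for it.
That proof then factors any map as a $\K$-equivalence followed by the composite of such a tower.
The rest of \cref{sec:model} uses only three properties of the weak equivalences: they are defined by functors of the form $\Gamma(-,K)$, they include the shape equivalences, and they are inverted by the functors $\Gamma(-,K)$ and $\Gamma(-,K^{S^{n-1}})$ occurring in the tower.
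All three hold for $\K$-equivalences.
\end{proof}

The hypothesis holds for every small set $\K$.
It also holds for the class of truncated homotopy types, because truncation preserves colimits and $\kappa$-smallness.
This gives the following cases.

\begin{corollary}
Each of the following classes is the class of weak equivalences of a left proper simplicial model structure on $\Loc$:
\begin{itemize}
\item the maps inducing equivalences of pro-truncated shapes;
\item the maps inducing isomorphisms on sheaf cohomology with coefficients in a fixed abelian group $A$;
\item the maps inducing equivalences of profinite shapes.
\end{itemize}
The last of these model structures presents the $\infty$-category of profinite spaces.
\end{corollary}
\begin{proof}
Take for $\K$ the truncated homotopy types, the Eilenberg--Mac Lane spaces $K(A,n)$, and the $\pi$-finite homotopy types, respectively.
The right adjoint of the profinite shape functor embeds profinite spaces fully faithfully in $\RTop$ \cite[Theorem E.2.4.1]{SAG}.
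Its image is closed under limits and consists of limits of $\pi$-finite homotopy types, so it is their closure under limits.
\end{proof}

\end{document}
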